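\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sid}{Sid}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the Sidon constant of a union}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the union of two sets of integers, each with Sidon constant at most $S$, can have Sidon constant $\Omega(S^2)$. The exponent $2$ is best possible.
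\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the exponent in Drury's theorem on the union of two Sidon sets. Recall that the \emph{Sidon constant} $\Sid(\Lambda)$ of a set $\Lambda \subset \Z$ is the least $S$ such that
\begin{equation*}
\sum_{n \in \Lambda}{|a_n|} \leq S\sup_{t \in \R}{\Big|\sum_{n \in \Lambda}{a_ne^{2\pi int}}\Big|}
\end{equation*}
for every finitely supported sequence $(a_n)$, and that $\Lambda$ is a \emph{Sidon set} if this constant is finite. We shall prove the following.
\begin{theorem}\label{thm.union}
Suppose that $S \geq 1$. Then there are finite sets $E,F \subset \Z$ with $\Sid(E),\Sid(F) \leq S$ and
\begin{equation*}
\Sid(E \cup F)=\Omega(S^2).
\end{equation*}
\end{theorem}
That the union of two Sidon sets is a Sidon set at all was proved by Drury \cite{dru} in 1970, and the companion result for Helson sets by Varopoulos \cite{var}. The bounds were then studied by Saeki \cite{sae} and Herz \cite{her}, and when a later refinement of M{\'e}la \cite{mel} is fed into Drury's argument it gives
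\begin{equation}\label{eqn.upper}
\Sid(E \cup F)=O(S^2\log 2S) \textrm{ whenever } \Sid(E),\Sid(F) \leq S.
\end{equation}
Modern accounts may be found in \cite{grahar} and \cite{pis17}.

It is natural to ask whether the square is an artefact of the method. The Sidon property was characterised by Rider \cite{rid} in terms of random signs and by Pisier \cite{pis78} in terms of the growth of $L^p$-norms, and in both cases the associated constant is sub-additive under unions. This might suggest a linear bound, and we know of no earlier example ruling one out. Theorem \ref{thm.union} and (\ref{eqn.upper}) together show that the truth is $S^{2+o(1)}$. The same example shows that the theorems of Varopoulos, Rider and Pisier must each lose a square.

Drury's theorem is proved by constructing a measure whose Fourier transform is $1$ on a given Sidon set and at most $\epsilon$ in modulus elsewhere. With M{\'e}la's refinement this measure has norm $O(S^2\log 2S\epsilon^{-1})$. Our second result shows that this is the correct order, in both parameters at once, as soon as $\epsilon$ is small and at most $S^{-1}$.
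\begin{theorem}\label{thm.measure}
Suppose that $S \geq 2$ and $\epsilon \in (0,e^{-64}]$. Then there is a finite set $E \subset \Z$ with $\Sid(E) \leq S$ such that every measure $\mu$ on $\R/\Z$ with $\wh{\mu}=1$ on $E$ and $|\wh{\mu}| \leq \epsilon$ on $\Z \setminus E$ has
\begin{equation*}
\|\mu\|=\Omega(S^2\log \epsilon^{-1}).
\end{equation*}
\end{theorem}

A factor of $\log 2S$ remains between Theorem \ref{thm.union} and (\ref{eqn.upper}), and we do not close this gap in general. We do close it for polynomials whose coefficients are of comparable size, a class which includes our example. This is Theorem \ref{thm.flat} below, and its proof uses the solution of the slicing problem by Klartag and Lehec \cite{klaleh}.

Notation is fixed in \S\ref{sec.not} and the idea is explained in a model group in \S\ref{sec.sketch}. The tools for the lower bounds are developed in \S\S\ref{sec.spec} and \ref{sec.sets}, the upper bounds are in \S\ref{sec.upper}, and Theorems \ref{thm.union} and \ref{thm.measure} are proved in \S\ref{sec.main}.

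\section{Basic notation: polynomials and Sidon constants}\label{sec.not}

Let $G$ be a compact abelian group with Haar probability measure $\mu_G$ and dual group $\wh{G}$. All $L^p$-norms are taken with respect to $\mu_G$, including when $G$ is finite. For a complex measure $\mu$ on $G$ we write $\|\mu\|$ for the total variation, and we put
\begin{equation*}
\wh{\mu}(\gamma):=\int{\overline{\gamma}d\mu} \textrm{ and } \wh{f}(\gamma):=\int{f\overline{\gamma}d\mu_G} \textrm{ for } \gamma \in \wh{G} \textrm{ and } f \in L^1(\mu_G).
\end{equation*}
We write $\T:=\R/\Z$ and $e(t):=e^{2\pi it}$, and identify the dual of $\T^d$ with $\Z^d$ in the usual way.

Given $\Lambda \subset \wh{G}$, a \emph{$\Lambda$-polynomial} is a finite linear combination of elements of $\Lambda$. The \emph{algebra norm} of a polynomial is
\begin{equation*}
\|f\|_A:=\sum_{\gamma \in \wh{G}}{|\wh{f}(\gamma)|},
\end{equation*}
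and $\Sid(\Lambda)$ is the least $S \geq 0$ such that $\|f\|_A \leq S\|f\|_\infty$ for all $\Lambda$-polynomials $f$. The Sidon constant can only decrease on passing to a subset, and it is the supremum of the Sidon constants of the finite subsets. By the Hahn--Banach theorem, if $\Lambda$ is finite and $\phi:\Lambda \rightarrow \C$ has $|\phi| \leq 1$ then there is a measure $\mu$ with
\begin{equation}\label{eqn.dual}
\wh{\mu}|_\Lambda=\phi \textrm{ and } \|\mu\| \leq \Sid(\Lambda).
\end{equation}

All the constants implied by $O$ and $\Omega$ are absolute. When a constant has to be referred to later we label it by the result in which it appears.

\section{An outline of the construction}\label{sec.sketch}

This section is for orientation only. We work in groups of the form $(\Z/2\Z)^n$, where the example is easiest to see.

\subsection{The address function}

Let $H:=(\Z/2\Z)^r$ and $N:=|H|$, and put $G:=H \times \{-1,1\}^H$. The \emph{address function} on $G$ is
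\begin{equation*}
f(y,x):=x_y=\sum_{h \in H}{1_{\{h\}}(y)x_h}.
\end{equation*}
It is a standard example in the analysis of Boolean functions, where it shows that the spectrum of such a function can have dimension as large as the square root of its size (see Sanyal \cite{san}). We have $\|f\|_\infty=1$ and $\|f\|_A=N$, and the Fourier transform of $f$ is supported on
\begin{equation*}
\Lambda:=\{(y,x) \mapsto \gamma(y)x_h : \gamma \in \wh{H}, h \in H\}.
\end{equation*}
Thus $\Sid(\Lambda) \geq N$, and we should like to cut $\Lambda$ into two sets with Sidon constant $O(\sqrt{N})$.

\subsection{Halving the spectrum}

Given $P \subset \wh{H}$, let $\Lambda_P$ be the part of $\Lambda$ in which $\gamma \in P$. A $\Lambda_P$-polynomial has the form $\sum_h{g_h(y)x_h}$ where each $g_h$ is a $P$-polynomial. For each $y$ we are free to choose the signs $x_h$, so its supremum is at least
\begin{equation*}
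\frac{1}{2}\max_{y \in H}{\sum_{h \in H}{|g_h(y)|}} \geq \frac{1}{2}\sum_{h \in H}{\|g_h\|_1}.
\end{equation*}
It is therefore enough to partition $\wh{H}$ into two sets $P$ and $Q$ such that
\begin{equation}\label{eqn.want}
\|g\|_A=O(\sqrt{N}\|g\|_1)
\end{equation}
for all $P$-polynomials and all $Q$-polynomials $g$. The address function is bounded because its coefficient functions $1_{\{h\}}$ are concentrated on disjoint sets. The point of (\ref{eqn.want}) is that a random half of the characters is not enough to build such concentrated functions.

\subsection{Avoiding a logarithmic loss}

Since $\|g\|_A \leq \sqrt{N}\|g\|_2$, the estimate (\ref{eqn.want}) would follow if the $L^1$- and $L^2$-norms were equivalent on both halves. Results of this type, with the loss of a power of $\log N$, are due to Talagrand \cite{tal} and to Gu{\'e}don, Mendelson, Pajor and Tomczak-Jaegermann \cite{gmpt}. As Bourgain observed (see \cite{gmpt}) some loss is unavoidable: one of $P$ and $Q$ contains a coset of a subgroup of size $\Omega(\log N)$, and the sum $g$ of the characters in that coset has $\|g\|_2=\Omega(\sqrt{\log N}\|g\|_1)$.

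This $g$ has very small algebra norm, however, and so is no obstacle to (\ref{eqn.want}). We shall bound the number of large coefficients directly, one scale at a time. Suppose that $\|g\|_1=1$. By random sampling, the set on which $|\wh{g}| \geq t/\sqrt{N}$ is essentially contained in a set which is itself essentially contained in $\supp \wh{g}$, and which can be described with $O(Nt^{-2}\log^2t)$ bits. On the other hand, the probability that a random half contains almost all of a given set of size $Nt^{-3/2}$ is $\exp(-\Omega(Nt^{-3/2}))$. For large $t$ the union bound now shows that a $P$-polynomial has at most $Nt^{-3/2}$ coefficients above this threshold, and (\ref{eqn.want}) follows on summing over dyadic values of $t$.

To move to the integers we replace $H$ by $\T$, and the functions $1_{\{h\}}$ by a partition of unity made from translates of the Fej{\'e}r kernel.

\section{The large spectrum and random sets}\label{sec.spec}

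Throughout this section $H$ is a finite abelian group of order $N$. For $g:H \rightarrow \C$ with $\|g\|_1=1$ and $\tau>0$ we write
\begin{equation*}
\Spec_\tau(g):=\{\gamma \in \wh{H}:|\wh{g}(\gamma)| \geq \tau\},
\end{equation*}
which is empty if $\tau>1$. We shall use Hoeffding's inequality: the average of $M$ independent random variables taking values in an interval of length $l$ differs from its mean by at least $s$ with probability at most $2\exp(-2Ms^2/l^2)$.

The first lemma is an instance of Maurey's empirical method \cite{pis81}. The device of allowing a small set of exceptional characters, so as to reduce the number of samples, is used in the work of Bourgain \cite{bou14} and of Haviv and Regev \cite{havreg} on the restricted isometry property.
\begin{lemma}[Counting large spectra]\label{lem.count}
Suppose that $\tau \in [N^{-1/2},1]$ and $\eta \in (0,1]$. Then there is a family $\mathcal{F}$ of subsets of $\wh{H}$ with
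\begin{equation*}
\log|\mathcal{F}|=O\big(\tau^{-2}\log (2\eta^{-1})\log (2N\tau^2)\big)
\end{equation*}
such that for every $g$ with $\|g\|_1=1$ there is some $\Delta \in \mathcal{F}$ with
\begin{equation}\label{eqn.approx}
|\Spec_\tau(g) \setminus \Delta|+|\Delta \setminus \supp \wh{g}| \leq \eta N.
\end{equation}
\end{lemma}
\begin{proof}
Put $M:=\lceil 128\tau^{-2}\log 4\eta^{-1}\rceil$. Given pairs $(u_m,y_m) \in \{0,\pm 1,\pm i\} \times H$ for $1 \leq m \leq M$, define
\begin{equation*}
Y(\gamma):=\frac{2}{M}\sum_{m=1}^M{u_m\overline{\gamma(y_m)}} \textrm{ and } \Delta:=\{\gamma \in \wh{H}:|Y(\gamma)| \geq \tau/2\},
\end{equation*}
and let $\mathcal{F}$ be the family of all sets $\Delta$ arising in this way. The function $Y$ depends only on the multiset of those pairs with $u_m \neq 0$. Since $M \geq \tau^{-2}$ it follows that
\begin{equation*}
|\mathcal{F}| \leq \binom{4N+M}{M} \leq \big(e(1+4N\tau^2)\big)^M,
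\end{equation*}
which gives the bound on the size of $\mathcal{F}$.

Now suppose that $\|g\|_1=1$ and write $g=\sum_{r=0}^3{i^rg_r}$, where the $g_r$ are the positive and negative parts of $\Re g$ and $\Im g$, so that $\sum_r{g_r} \leq 2|g|$. Let $(u,y)$ be a random pair which equals $(i^r,h)$ with probability $g_r(h)/2N$ for each $r$ and each $h \in H$, and equals $(0,0_H)$ with the remaining probability. Then
\begin{equation*}
\E\, 2u\overline{\gamma(y)}=\wh{g}(\gamma) \textrm{ for all } \gamma \in \wh{H}.
\end{equation*}
Take the pairs $(u_m,y_m)$ to be independent copies of $(u,y)$. Applying Hoeffding's inequality to the real and imaginary parts, with $l=4$ and $s=\tau/4$, we find that for each $\gamma$
\begin{equation*}
\mathbb{P}(|Y(\gamma)-\wh{g}(\gamma)| \geq \tau/2) \leq 4\exp(-M\tau^2/128) \leq \eta.
\end{equation*}
Hence there is a choice of the pairs for which $|Y(\gamma)-\wh{g}(\gamma)| \geq \tau/2$ for at most $\eta N$ characters $\gamma$. The two sets in (\ref{eqn.approx}) are disjoint and consist of such characters, so we are done.
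\end{proof}

The important feature of this bound is that it involves $\log 2N\tau^2$ rather than $\log N$. It is this which lets us start the next argument at a constant multiple of $N^{-1/2}$.
\begin{proposition}[Halving the dual group]\label{prop.half}
There is a partition $\wh{H}=P \sqcup Q$ such that
\begin{equation*}
\|g\|_A=O(\sqrt{N}\|g\|_1)
\end{equation*}
whenever $g$ is a $P$-polynomial or a $Q$-polynomial.
\end{proposition}
\begin{proof}
For $j \in \N$ put
\begin{equation*}
\tau_j:=2^jN^{-1/2} \textrm{ and } \eta_j:=2^{-3j/2}/10.
\end{equation*}
Let $j_0$ be an absolute constant to be chosen, and let $J$ be the (possibly empty) set of $j \geq j_0$ with $\tau_j \leq 1$. For $j \in J$ let $\mathcal{F}_j$ be the family given by Lemma \ref{lem.count} with parameters $\tau_j$ and $\eta_j$. Then $\log|\mathcal{F}_j|=O(j^24^{-j}N)$, and so if $j_0$ is sufficiently large we have
\begin{equation}\label{eqn.ent}
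\log|\mathcal{F}_j| \leq \eta_jN/2 \textrm{ for all } j \in J.
\end{equation}

Place each character in $P$ or $Q$ independently with probability $1/2$. We say that $\Delta \in \mathcal{F}_j$ is \emph{unbalanced} if
\begin{equation*}
|\Delta| \geq 8\eta_jN \textrm{ and } \min\{|\Delta \cap P|,|\Delta \cap Q|\} \leq |\Delta|/4.
\end{equation*}
By Hoeffding's inequality a set satisfying the first condition satisfies the second with probability at most $2\exp(-|\Delta|/8) \leq 2\exp(-\eta_jN)$. We have $N \geq 4^j$ for $j \in J$, so by (\ref{eqn.ent}) the probability that some $\mathcal{F}_j$ contains an unbalanced set is at most
\begin{equation*}
\sum_{j \in J}{2\exp(-\eta_jN/2)} \leq \sum_{j \geq j_0}{2\exp(-2^{j/2}/20)}.
\end{equation*}
This is less than $1$ if $j_0$ is sufficiently large. Fix such a $j_0$, and a partition for which there are no unbalanced sets.

By symmetry and homogeneity it is enough to consider a $P$-polynomial $g$ with $\|g\|_1=1$. We claim that
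\begin{equation}\label{eqn.weak}
|\Spec_{\tau_j}(g)| \leq 10\eta_jN=2^{-3j/2}N \textrm{ for all } j \geq j_0.
\end{equation}
If $j \not\in J$ then the set on the left is empty. If $j \in J$ and (\ref{eqn.weak}) fails then let $\Delta \in \mathcal{F}_j$ be as in (\ref{eqn.approx}). We have $|\Delta| \geq 9\eta_jN$, and since $\wh{g}$ vanishes on $Q$ we also have $|\Delta \cap Q| \leq \eta_jN \leq |\Delta|/4$. Thus $\Delta$ is unbalanced, which is a contradiction.

Finally, dividing the coefficients into dyadic ranges and using (\ref{eqn.weak}),
\begin{equation*}
\|g\|_A \leq \tau_{j_0}N+\sum_{j \geq j_0}{\tau_{j+1}|\Spec_{\tau_j}(g)|} \leq \Big(2^{j_0}+\sum_{j \geq j_0}{2^{1-j/2}}\Big)\sqrt{N},
\end{equation*}
as required.
\end{proof}

We shall use the proposition through the following version for the circle.
\begin{corollary}\label{cor.circle}
There is an absolute constant $C_{\ref{cor.circle}} \geq 1$ such that for every $k \in \N$ there is a partition $\{n \in \Z:|n|<k\}=P \sqcup Q$ with
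\begin{equation*}
\|g\|_A \leq C_{\ref{cor.circle}}\sqrt{k}\|g\|_1
\end{equation*}
whenever $g$ is a $P$-polynomial or a $Q$-polynomial on $\T$.
\end{corollary}
\begin{proof}
Let $H$ be the subgroup of $\T$ of order $N:=2k-1$. Restriction to $H$ identifies $\{n:|n|<k\}$ with $\wh{H}$, and we take the partition from Proposition \ref{prop.half}. For $g$ as in the statement and $t \in \T$, the function $y \mapsto g(t+y)$ on $H$ has Fourier coefficients $\wh{g}(n)e(nt)$, whence
\begin{equation*}
\|g\|_A=O\Big(\sqrt{N}\cdot\frac{1}{N}\sum_{y \in H}{|g(t+y)|}\Big).
\end{equation*}
It remains to integrate over $t$.
\end{proof}

\section{Getting Sidon sets of integers}\label{sec.sets}

The estimates of the last section involve the $L^1$-norm. They become bounds on Sidon constants once we adjoin independent characters, and it does not matter how many we adjoin. Writing $v_1,\dots,v_d$ for the standard basis of $\Z^d$, for $P \subset \Z$ we put
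\begin{equation*}
P^{(d)}:=\{(n,v_j):n \in P, 1 \leq j \leq d\} \subset \Z \times \Z^d.
\end{equation*}
\begin{lemma}[Adjoining independent characters]\label{lem.adjoin}
Suppose that $P \subset \Z$ and that $\|g\|_A \leq W\|g\|_1$ for all $P$-polynomials $g$. Then $\Sid(P^{(d)}) \leq W$ for all $d \in \N$.
\end{lemma}
\begin{proof}
A $P^{(d)}$-polynomial has the form $f(t,x)=\sum_j{g_j(t)e(x_j)}$ where each $g_j$ is a $P$-polynomial. Optimising over $x \in \T^d$ for each $t$ we get
\begin{equation*}
W\|f\|_\infty=W\sup_{t \in \T}{\sum_{j=1}^d{|g_j(t)|}} \geq W\sum_{j=1}^d{\|g_j\|_1} \geq \sum_{j=1}^d{\|g_j\|_A}=\|f\|_A.\qedhere
\end{equation*}
\end{proof}

The passage from $\Z^d$ to $\Z$ is routine.
\begin{lemma}[Transference]\label{lem.transfer}
Suppose that $\Lambda \subset \Z^d$ is finite. Then there is an injection $\pi:\Lambda \rightarrow \Z$ such that for every $\Lambda$-polynomial $f$ the polynomial $f_\pi(t):=\sum_{n \in \Lambda}{\wh{f}(n)e(\pi(n)t)}$ has
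\begin{equation*}
\|f\|_\infty/2 \leq \|f_\pi\|_\infty \leq \|f\|_\infty.
\end{equation*}
In particular $\Sid(\Lambda') \leq \Sid(\pi(\Lambda')) \leq 2\Sid(\Lambda')$ for all $\Lambda' \subset \Lambda$.
\end{lemma}
\begin{proof}
Choose $r \in \N$ with $(r+1)^{|\Lambda|/2} \leq 2^r$. Then choose $M \in \N$ so large that the homomorphism $\pi(n):=\sum_j{n_jM^{j-1}}$ is injective both on $\Lambda$ and on the $r$-fold sumset $r\Lambda$. Since $f_\pi(t)=f(t,Mt,\dots,M^{d-1}t)$ the upper bound is clear. For the lower bound, $f^r$ is an $r\Lambda$-polynomial and $|r\Lambda| \leq (r+1)^{|\Lambda|}$, so by the Cauchy--Schwarz inequality and Parseval's theorem
\begin{equation*}
\|f\|_\infty^r \leq \|f^r\|_A \leq 2^r\|f^r\|_2=2^r\|f_\pi^r\|_2 \leq 2^r\|f_\pi\|_\infty^r.
\end{equation*}
The last assertion follows because $\|f_\pi\|_A=\|f\|_A$.
\end{proof}

\section{Upper bounds}\label{sec.upper}

In this section $G$ is an arbitrary compact abelian group. Nothing here is needed for Theorems \ref{thm.union} and \ref{thm.measure}; the purpose is to show how close they are to the truth.

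We start with the known bound. The proof is Drury's convolution argument \cite{dru} combined with M{\'e}la's method of damping higher order terms \cite{mel}, and we include it so that the dependence on $S$ can be checked.
\begin{proposition}[The Drury--M{\'e}la bound]\label{prop.dm}
Suppose that $E \subset \wh{G}$ is finite with $\Sid(E) \leq S$, where $S \geq 1$, that $\phi:E \rightarrow \C$ has $|\phi| \leq 1$, and that $\epsilon \in (0,1]$. Then there is a measure $\mu$ with $\wh{\mu}=\phi$ on $E$, $|\wh{\mu}| \leq \epsilon$ on $\wh{G} \setminus E$, and $\|\mu\|=O(S^2\log 2S\epsilon^{-1})$.
\end{proposition}
\begin{proof}
For each $\omega \in \{-1,1\}^E$ use (\ref{eqn.dual}) to choose measures $\mu_\omega$ and $\mu'_\omega$ of norm at most $S$ whose transforms on $E$ are $\omega$ and $\omega\phi$ respectively. Put $\sigma_\omega:=\E_{\omega'}\,\mu_{\omega'} \ast \mu'_{\omega\omega'}$, so that $\|\sigma_\omega\| \leq S^2$ and $\wh{\sigma_\omega}=\omega\phi$ on $E$. For each $\gamma \in \wh{G}$ the function $\omega \mapsto \wh{\sigma_\omega}(\gamma)$ is the convolution on $\{-1,1\}^E$ of two functions bounded by $S$, and so
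\begin{equation*}
\wh{\sigma_\omega}(\gamma)=\sum_{I \subset E}{a_I(\gamma)\prod_{\lambda \in I}{\omega_\lambda}} \textrm{ where } \sum_{I \subset E}{|a_I(\gamma)|} \leq S^2.
\end{equation*}
Let $\zeta$ be uniformly distributed on the unit circle, and for $s \in [-1,1]$ put
\begin{equation*}
p_{s,\omega,\zeta}:=\prod_{\lambda \in E}{(1+s\omega_\lambda\Re(\zeta\lambda))} \textrm{ and } \nu_s:=2\E_{\omega,\zeta}\,\overline{\zeta}\,\sigma_\omega \ast (p_{s,\omega,\zeta}d\mu_G).
\end{equation*}
Since $p_{s,\omega,\zeta} \geq 0$ and $\E_\omega p_{s,\omega,\zeta}=1$ we have $\|\nu_s\| \leq 2S^2$. Moreover,
\begin{equation*}
\wh{\nu_s}(\gamma)=\sum_{I \subset E}{a_I(\gamma)b_I(\gamma)s^{|I|}} \textrm{ where } b_I(\gamma):=2\E_\zeta\,\overline{\zeta}\int{\overline{\gamma}\prod_{\lambda \in I}{\Re(\zeta\lambda)}d\mu_G}.
\end{equation*}
Here $|b_I| \leq 2$, $b_\emptyset=0$ and $b_{\{\lambda\}}=1_{\{\lambda\}}$. If $\gamma \in E$ then $a_{\{\gamma\}}(\gamma)=\phi(\gamma)$ and the other $a_I(\gamma)$ vanish, so $\wh{\nu_s}(\gamma)=s\phi(\gamma)$. If $\gamma \not\in E$ then $\wh{\nu_s}(\gamma)$ is a polynomial in $s$ with no constant or linear term, the moduli of whose coefficients sum to at most $2S^2$.

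By Bernstein's inequality, $|q'(0)| \leq 2n\sup_{|s| \leq 1/2}{|q(s)|}$ for all real polynomials $q$ of degree at most $n$. Hence there is a measure $\kappa$ on $[-1/2,1/2]$ with $\|\kappa\| \leq 2n$ and $\int{qd\kappa}=q'(0)$ for all such $q$. The measure $\mu:=\int{\nu_sd\kappa(s)}$ then has $\|\mu\| \leq 4nS^2$, $\wh{\mu}=\phi$ on $E$, and $|\wh{\mu}| \leq 2nS^22^{-n}$ off $E$. We finish by choosing a suitable $n=O(\log 2S\epsilon^{-1})$.
\end{proof}

To recover (\ref{eqn.upper}) we may assume that $E$ and $F$ are finite and disjoint, and write an $(E \cup F)$-polynomial as $f=f_E+f_F$ accordingly. Apply the proposition with $\epsilon=1/2$ and with $\phi$ such that $\phi\wh{f}=|\wh{f}|$ on $E$. Evaluating $f \ast \mu$ at $0_G$ gives
\begin{equation*}
\|f_E\|_A \leq O(S^2\log 2S)\|f\|_\infty+\|f_F\|_A/2,
\end{equation*}
and we add this to the same inequality with $E$ and $F$ interchanged.

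We now turn to removing the logarithm. Call a polynomial $f$ with $N \geq 1$ non-zero Fourier coefficients \emph{level} if at least $N/2$ of them have modulus at least $\|f\|_A/2N$. Any polynomial whose non-zero coefficients all have the same modulus is level, and so is the polynomial which we use to prove Theorem \ref{thm.union}. The following is therefore sharp up to the implied constant.
\begin{theorem}\label{thm.flat}
Suppose that $E,F \subset \wh{G}$ have $\Sid(E),\Sid(F) \leq S$ and that $f$ is a level $(E \cup F)$-polynomial. Then
\begin{equation*}
\|f\|_A=O(S^2\|f\|_\infty).
\end{equation*}
\end{theorem}
The proof compares volumes. We need the following theorem of Klartag and Lehec \cite{klaleh}, which builds on work of Guan \cite{gua}.
\begin{theorem}[The slicing theorem]\label{thm.slice}
Suppose that $K \subset \R^m$ is a convex body of volume $1$ on which the uniform distribution has mean $0$ and covariance matrix $L^2I$, where $L>0$. Then $L=O(1)$.
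\end{theorem}
In the next lemma each volume is taken in the appropriate dimension.
\begin{lemma}[Projections and sections]\label{lem.vol}
Suppose that $\R^m=V \oplus V^\perp$, that $\Pi$ is the orthogonal projection onto $V \neq \{0\}$, and that $K=-K$ is a convex body in $\R^m$. Suppose also that if $X$ is uniformly distributed on $K$ then $\Pi X$ and $X-\Pi X$ are uncorrelated. Then
\begin{equation*}
\vol(\Pi K) \leq \exp(O(m))\vol(K \cap V).
\end{equation*}
\end{lemma}
\begin{proof}
We may assume that $V \neq \R^m$. Neither the hypotheses nor the ratio of the two volumes is affected by applying invertible linear maps to $V$ and $V^\perp$ separately. We may therefore assume that $K$ has volume $1$ and covariance matrix $L^2I$, where $L=O(1)$ by Theorem \ref{thm.slice}.

Write $d:=\dim V$. The density of $\Pi X$ at $v$ is $\vol(K \cap (v+V^\perp))$, and by the Brunn--Minkowski inequality and symmetry this is largest at $v=0$. By Markov's inequality $\Pi X$ lies in the ball of radius $L\sqrt{2d}$ with probability at least $1/2$, and this ball has volume at most $\exp(O(d))$. The same reasoning applies with $V$ and $V^\perp$ interchanged, and so
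\begin{equation}\label{eqn.sec}
\vol(K \cap V^\perp) \geq \exp(-O(m)) \textrm{ and } \vol(K \cap V) \geq \exp(-O(m)).
\end{equation}
On the other hand, by convexity the fibre of $K$ over any point of $\frac{1}{2}\Pi K$ contains a translate of $\frac{1}{2}(K \cap V^\perp)$. This gives a weak form of an inequality of Rogers and Shephard \cite{rogshe}:
\begin{equation*}
\vol(\Pi K)\vol(K \cap V^\perp) \leq 2^m\vol(K)=2^m.
\end{equation*}
The first part of (\ref{eqn.sec}) now shows that $\vol(\Pi K) \leq \exp(O(m))$, and the second completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.flat}]
Put $\Lambda:=\supp \wh{f}$ and $N:=|\Lambda|$, and normalise so that $\|f\|_A=2N$. Since $f$ is level there is a set $\Gamma \subset \Lambda$, contained in $E$ or in $F$, with $n:=|\Gamma| \geq N/4$ and $|\wh{f}| \geq 1$ on $\Gamma$. Consider the symmetric convex body
\begin{equation*}
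K:=\Big\{c \in \C^\Lambda:\Big\|\sum_{\gamma \in \Lambda}{c_\gamma\gamma}\Big\|_\infty \leq 1\Big\} \subset \R^{2N},
\end{equation*}
and let $X$ be uniformly distributed on $K$. For all $x \in G$ and $|\zeta|=1$ the unitary map $(c_\gamma) \mapsto (\zeta\gamma(x)c_\gamma)$ preserves $K$. It follows that
\begin{equation*}
\E X_\gamma X_{\gamma'}=\E X_\gamma\overline{X_{\gamma'}}=0 \textrm{ whenever } \gamma \neq \gamma',
\end{equation*}
and so Lemma \ref{lem.vol} applies with $V:=\C^\Gamma$.

Since $\Sid(\Gamma) \leq S$, the section $K \cap V$ is contained in $\{c \in \C^\Gamma:\sum{|c_\gamma|} \leq S\}$, which has volume $(2\pi)^nS^{2n}/(2n)!$. In the other direction, suppose that $c \in \C^\Gamma$ has $|c_\gamma| \leq 1$ for all $\gamma$. By (\ref{eqn.dual}) there is a measure $\mu$ with $\|\mu\| \leq S$ and $\wh{\mu}=c/\wh{f}$ on $\Gamma$. Then $f \ast \mu$ is a $\Lambda$-polynomial which has coefficients $c$ on $\Gamma$ and is bounded by $S\|f\|_\infty$. Thus $\Pi K$ contains the polydisc of radius $(S\|f\|_\infty)^{-1}$, and the lemma tells us that
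\begin{equation*}
\pi^n(S\|f\|_\infty)^{-2n} \leq \exp(O(N))(2\pi)^nS^{2n}/(2n)!.
\end{equation*}
Taking $2n$th roots and using $n \geq N/4$ we get $S^2\|f\|_\infty=\Omega(N)=\Omega(\|f\|_A)$.
\end{proof}

\section{The main results}\label{sec.main}

Both lower bounds use the normalised Fej{\'e}r kernel
\begin{equation*}
\Phi_k(t):=\Big|\frac{1}{k}\sum_{n=0}^{k-1}{e(nt)}\Big|^2=\sum_{|n|<k}{\frac{k-|n|}{k^2}e(nt)}.
\end{equation*}
The only multiple of $k$ among its frequencies is $0$, and so
\begin{equation}\label{eqn.fej}
\Phi_k \geq 0, \quad \|\Phi_k\|_A=1 \quad \textrm{and} \quad \sum_{j=1}^k{\Phi_k(t-j/k)}=1 \textrm{ for all } t \in \T.
\end{equation}
We begin with the multi-dimensional form of Theorem \ref{thm.union}.
\begin{theorem}\label{thm.key}
Suppose that $k \in \N$. Then there are disjoint finite sets $E,F \subset \Z^{k+1}$ with
\begin{equation*}
\Sid(E),\Sid(F) \leq C_{\ref{cor.circle}}\sqrt{k},
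\end{equation*}
and a level $(E \cup F)$-polynomial $f$ with $\|f\|_\infty \leq 1$ and $\|f\|_A=k$.
\end{theorem}
\begin{proof}
Let $P$ and $Q$ be as in Corollary \ref{cor.circle}, and put $E:=P^{(k)}$ and $F:=Q^{(k)}$. The bound on their Sidon constants is Lemma \ref{lem.adjoin}. Now define
\begin{equation*}
f(t,x):=\sum_{j=1}^k{\Phi_k(t-j/k)e(x_j)} \textrm{ for } (t,x) \in \T \times \T^k.
\end{equation*}
This is an $(E \cup F)$-polynomial, and the summands have disjoint spectra, so (\ref{eqn.fej}) gives $\|f\|_\infty \leq 1$ and $\|f\|_A=k$. It has $N=k(2k-1)$ non-zero coefficients. At least $k^2 \geq N/2$ of them are at frequencies $(n,v_j)$ with $|n| \leq k/2$, and these have modulus at least $1/2k \geq \|f\|_A/2N$. Hence $f$ is level.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.union}]
If $S<2C_{\ref{cor.circle}}$ then we may take $E$ and $F$ to be singletons. Otherwise apply Theorem \ref{thm.key} with $k:=\lfloor (S/2C_{\ref{cor.circle}})^2\rfloor$, and then Lemma \ref{lem.transfer} to the union of the two resulting sets. Their images in $\Z$ have Sidon constants at most $S$, while the union of the images has Sidon constant at least $k=\Omega(S^2)$.
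\end{proof}

For Theorem \ref{thm.measure} we replace each character $e(x_j)$ by a bounded function having a large linear part and a moderate algebra norm. Functions of this kind are responsible for the logarithm in the case of bounded $S$, which is due to M{\'e}la \cite{mel}, and for Bourgain's lower bound on the $K$-convexity constant \cite{bou84}.
\begin{proof}[Proof of Theorem \ref{thm.measure}]
If $S \geq 2C_{\ref{cor.circle}}$ then put $k:=\lfloor (S/2C_{\ref{cor.circle}})^2\rfloor$ and let $P$ and $Q$ be as in Corollary \ref{cor.circle}. Otherwise put $k:=1$, $P:=\{0\}$ and $Q:=\emptyset$. In either case $k=\Omega(S^2)$, and by Lemma \ref{lem.adjoin}
\begin{equation}\label{eqn.half}
\Sid(P^{(d)}),\Sid(Q^{(d)}) \leq S/2 \textrm{ for all } d \in \N.
\end{equation}

Put $L:=\log \epsilon^{-1} \geq 64$ and $m:=\lceil L^2\rceil$, and define
\begin{equation*}
h(x):=\Big(1+\frac{L^2}{m^2}\Big)^{-m/2}\prod_{l=1}^m{\Big(1+\frac{iL}{m}\cos 2\pi x_l\Big)} \textrm{ for } x \in \T^m.
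\end{equation*}
The normalising factor lies between $e^{-1/2}$ and $1$, and so
\begin{equation*}
\|h\|_\infty \leq 1, \quad \|h\|_A \leq (1+L/m)^m \leq \epsilon^{-1} \quad \textrm{and} \quad \sum_{l=1}^m{|\wh{h}(v_l)|} \geq L/4.
\end{equation*}
Now let $d:=km$ and define $f$ on $\T \times \T^d=\T \times (\T^m)^k$ by
\begin{equation*}
f(t,x^{(1)},\dots,x^{(k)}):=\sum_{j=1}^k{\Phi_k(t-j/k)h(x^{(j)})}.
\end{equation*}
By (\ref{eqn.fej}) we have $\|f\|_\infty \leq 1$ and $\|f\|_A \leq k\epsilon^{-1}$. Only the $j$th summand contributes to the coefficient of $e(nt+x^{(j)}_l)$, which therefore has modulus $\wh{\Phi_k}(n)|\wh{h}(v_l)|$. Summing over $n$, $j$ and $l$ we get
\begin{equation*}
\sum_{\gamma \in P^{(d)} \cup Q^{(d)}}{|\wh{f}(\gamma)|} \geq kL/4.
\end{equation*}
One of $P^{(d)}$ and $Q^{(d)}$ carries at least half of this sum. Since $|z| \leq |\Re z|+|\Im z|$, by selecting according to the sign of the real part or of the imaginary part we can find a subset $E'$ of that set, contained in $\supp \wh{f}$, such that
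\begin{equation*}
\Big|\sum_{\gamma \in E'}{\wh{f}(\gamma)}\Big| \geq kL/32.
\end{equation*}

Apply Lemma \ref{lem.transfer} to $\Lambda:=\supp \wh{f}$ and put $E:=\pi(E')$, so that $\Sid(E) \leq S$ by (\ref{eqn.half}). If $\wh{\mu}=1$ on $E$ and $|\wh{\mu}| \leq \epsilon$ off $E$ then
\begin{equation*}
\|\mu\| \geq |f_\pi \ast \mu(0)|=\Big|\sum_{\gamma \in \Lambda}{\wh{f}(\gamma)\wh{\mu}(\pi(\gamma))}\Big| \geq \frac{kL}{32}-\epsilon\|f\|_A \geq \frac{kL}{32}-k \geq \frac{kL}{64},
\end{equation*}
which is $\Omega(S^2\log \epsilon^{-1})$.
\end{proof}

We close with the two consequences mentioned in the introduction. For $\Lambda \subset \Z$ let $R(\Lambda)$ and $\Psi(\Lambda)$ be the least constants such that
\begin{equation*}
\|f\|_A \leq R(\Lambda)\,\E_\omega\|f_\omega\|_\infty \textrm{ and } \|f\|_p \leq \Psi(\Lambda)\sqrt{p}\|f\|_2
\end{equation*}
for all $\Lambda$-polynomials $f$ and all $p \geq 2$. Here $f_\omega$ is obtained by multiplying the coefficients of $f$ by independent uniformly random signs. The theorems of Rider \cite{rid} and Pisier \cite{pis78} say that $\Lambda$ is a Sidon set if, respectively, $R(\Lambda)$ or $\Psi(\Lambda)$ is finite.
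\begin{corollary}
Suppose that $S \geq 1$. Then there is a finite set $\Lambda \subset \Z$ with $R(\Lambda),\Psi(\Lambda)=O(S)$ and $\Sid(\Lambda)=\Omega(S^2)$.
\end{corollary}
\begin{proof}
Take $\Lambda:=E \cup F$ from Theorem \ref{thm.union}, where we may assume that $E$ and $F$ are disjoint, and write a $\Lambda$-polynomial as $f=f_E+f_F$. Averaging over the signs on $F$ shows that
\begin{equation*}
\E_\omega\|f_\omega\|_\infty \geq \E_\omega\|(f_E)_\omega\|_\infty \geq \|f_E\|_A/S,
\end{equation*}
and likewise for $F$, so $R(\Lambda) \leq 2S$. Rudin's inequality \cite{rud} states that $\Psi(E)=O(\Sid(E))$, and $\Psi(\Lambda) \leq \Psi(E)+\Psi(F)$ by the triangle inequality.
\end{proof}

The \emph{Helson constant} of a compact set $X \subset \T$ is the supremum of $\|\mu\|/\sup_{m \in \Z}{|\wh{\mu}(m)|}$ over the non-zero measures $\mu$ supported on $X$.
\begin{corollary}
Suppose that $S \geq 1$. Then there are two finite subsets of $\T$, each with Helson constant at most $S$, whose union has Helson constant $\Omega(S^2)$.
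\end{corollary}
\begin{proof}
Let $\theta \in \T$ be irrational and $\Lambda \subset \Z$ be finite. If $f$ is a $\Lambda$-polynomial and $\mu:=\sum_{n \in \Lambda}{\wh{f}(n)\delta_{n\theta}}$ then $\|\mu\|=\|f\|_A$ and $\wh{\mu}(m)=f(-m\theta)$. The multiples of $\theta$ are dense in $\T$, so the Helson constant of $\{n\theta:n \in \Lambda\}$ is $\Sid(\Lambda)$. The result now follows from Theorem \ref{thm.union}.
\end{proof}

\end{document}
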